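# The full family of cusp limits in the Hermitian matrix model with external source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hermitian matrix model whose external source has two eigenvalues, near a point where the equilibrium density vanishes like $|x|^{1/3}$ or $|x|^{5/3}$. Wang and Xu found the double scaling limits for an even quartic potential, equal multiplicities and a factor $|\det M|^\alpha$. We determine all limits in the critical window, with a rate, for real analytic potentials, arbitrary multiplicities and a general microscopic weight. No symmetry is assumed, and no regularity away from the cusp. At a $5/3$ point the limits form, up to dilation, a five-parameter family. The kernels of Wang and Xu are its symmetric two-parameter subfamily. Every member of the family is attained by quartic potentials, so their kernels do not exhaust the double scaling limits of the model.

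## 1 Introduction

Let $M$ be a random Hermitian matrix of size $N=n_++n_-$ with density
$$
\frac1{Z_N}e^{-N\operatorname{Tr}(V(M)-AM)},\qquad A=\operatorname{diag}(\underbrace{a,\dots,a}_{n_+},\underbrace{-a,\dots,-a}_{n_-}).\tag{1.1}
$$
Its eigenvalues form a determinantal process, described by multiple orthogonal polynomials and a $3\times3$ Riemann–Hilbert (RH) problem [2, 16].

For Gaussian $V$ the limiting density can vanish like $|x|^{1/3}$, and the local limit is then the Pearcey kernel [3, 4, 15]. This kernel also governs cusps of Wigner-type matrices [10]. Bleher, Delvaux and Kuijlaars [1] described the limiting density for even polynomial $V$ and $n_+=n_-$. For general polynomial $V$, Martínez-Finkelshtein and Silva [11] showed that the source creates only two new vanishing exponents, $1/3$ and $5/3$.

Wang and Xu [17] inserted a factor $|\det M|^\alpha$ and took $V$ even and quartic, with $n_+=n_-$. They obtained a one-parameter family $K^{(\mathrm{Pe},\alpha)}$ of limits at the $1/3$ point and a two-parameter family $K^{(\mathrm{multi},\alpha)}$ at the $5/3$ point, both tied to the Boussinesq hierarchy. They predicted the same limits for all even analytic $V$. They also conjectured that these kernels complete the list of singular behaviours of (1.1).

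Their method depends on the symmetry $x\mapsto-x$, which we remove. At cusps, as defined below, we confirm the prediction for even potentials. We also show that the conjecture holds there for fixed parameters but fails for double scaling limits.

### 1.1 Statement of main results

By *data* we mean a triple $\mathcal D=(V,a,\beta)$, where $a>0$, $0<\beta<1$, and $V$ is real analytic with $V(0)=0$ and $V(x)/|x|\to\infty$ as $|x|\to\infty$. We write $\mathcal D_N=(V_N,a_N,\beta_N)\to\mathcal D$ if $a_N\to a$, $\beta_N\to\beta$, $V_N\to V$ locally uniformly in a fixed complex neighbourhood of $\mathbb R$, and the growth condition is uniform in $N$.

Let $U^\mu(x)=-\int\log|x-s|\,d\mu(s)$ and $I(\mu,\nu)=\int U^\mu d\nu$. The *equilibrium pair* minimizes the Angelesco energy
$$
I(\mu_+,\mu_+)+I(\mu_-,\mu_-)+I(\mu_+,\mu_-)+\int(V-ax)\,d\mu_++\int(V+ax)\,d\mu_-\tag{1.2}
$$
over positive measures $\mu_\pm$ on $\mathbb R_\pm$ of masses $\beta$ and $1-\beta$. In the symmetric case, this is the problem of [1] when its constraint is inactive.

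We say that $\mathcal D$ has a *cusp of order* $m\in\{4,8\}$ if $\mu_++\mu_-$ has density $c|x|^{m/3-1}(1+o(1))$ as $x\to0$, with $c>0$. We put $\kappa=3/m$. For a real sequence $\tau=(\tau_k)_{k\ge1}$, and with $x^{1/3}$ the real cube root, let
$$
\rho[\tau](x)=-\frac1{3\pi|x|}\sum_k k\,\tau_k\sin\frac{2\pi k}3\;x^{k/3}.
$$
The scaling parameters come from a signed version of (1.2).

**Proposition 1.** *Let $\mathcal D$ have a cusp, let $\mathcal D_N\to\mathcal D$, and let $\delta>0$ be small. For large $N$ there is a unique pair of compactly supported signed measures $\mu_\pm=\mu_\pm^{(N)}$ on $\mathbb R_\pm$, of finite energy and masses $\beta_N$, $1-\beta_N$, nonnegative outside $[-\delta,\delta]$, such that for some constants $\ell_\pm$*
$$
2U^{\mu_\pm}+U^{\mu_\mp}+V_N\mp a_Nx\ge\ell_\pm\ \text{ on }\mathbb R_\pm,\quad\text{with equality on }\operatorname{supp}\mu_\pm\cup\pm(0,\delta].\tag{1.3}
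$$
*Near $0$ their sum has a density $\rho[\tau^{(N)}]$. The coefficients $\tau_k^{(N)}$ are Lipschitz functions of the data, with $V_N$ measured in the supremum norm on a fixed compact complex set.*

Let $I_4=\{1,2,4\}$ and $I_8=\{1,2,4,5,7,8\}$. Let $\mathcal T_m$ be the set of $t\in\mathbb R^{I_m}$ with $t_4<0$ if $m=4$, and with $t_8>0$ if $m=8$. Define
$$
t_k^{(N)}=N^{1-k/m}\tau_k^{(N)},\qquad k\in I_m .
$$
The last coordinate $t_m^{(N)}$ converges to a number of the required sign. We say that $\mathcal D_N$ lies in the *critical window* if $t^{(N)}$ is bounded.

A weight $W\ge0$ is *admissible* if it is locally integrable and, for some $R$,
$$
W(x)=c_\pm|x|^\alpha h(x)\qquad\text{for }\pm x\ge R .
$$
Here $c_\pm>0$, $\alpha\in\mathbb R$, and $h$ is analytic and zero-free on $\{|z|\ge R\}\cup\{\infty\}$, with $h(\infty)=1$. This includes $|x|^\alpha$ with $\alpha>-1$, finitely many merging root and jump singularities, and weights that vanish on bounded intervals.

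Let $K_N$ be the correlation kernel, normalized as in (3.1), of the ensemble
$$
\frac1{Z_N}\det W(N^\kappa M)\,e^{-N\operatorname{Tr}(V_N(M)-AM)},\tag{1.4}
$$
where $A$ has eigenvalues $\pm a_N$ and $\beta_N=n_+/N$. With $\Psi$ the solution of RH problem 1 below, put
$$
K^{W,t}(\xi,\eta)=\frac{W(\xi)}{2\pi i(\xi-\eta)}\,(1,0,0)\,\Psi(\eta)^{-1}\Psi(\xi)\,(0,1,1)^T .\tag{1.5}
$$

**Theorem 1.** *Let $\mathcal D$ have a cusp of order $m$, let $\mathcal D_N\to\mathcal D$ lie in the critical window, and let $W$ be admissible. Then the mean eigenvalue distribution of (1.4) converges to the equilibrium measure $\mu_++\mu_-$ of $\mathcal D$. Moreover, with $x=N^{-\kappa}\xi$ and $y=N^{-\kappa}\eta$,*
$$
N^{-\kappa}e^{\frac23N(V_N(x)-V_N(y))}K_N(x,y)=K^{W,t^{(N)}}(\xi,\eta)+O\big(N^{-1/m}\,W(\xi)\big),
$$
*uniformly for $\xi,\eta$ in compact subsets of $\mathbb R$.*

The exponential factor does not affect correlation functions. The support may have any number of components, and singular points of any kind are allowed away from $0$.

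### 1.2 Model Riemann–Hilbert problem

Let $\omega=e^{2\pi i/3}$. Powers of complex variables are principal. The cube roots of $z\in\mathbb C_\pm$ are labelled
$$
s_1=\omega^{\mp1}z^{1/3},\qquad s_2=\omega^{\pm1}z^{1/3},\qquad s_3=z^{1/3}.
$$
Thus $s_{1,\pm}=s_{2,\mp}$ on $\mathbb R_+$ and $s_{1,\pm}=s_{3,\mp}$ on $\mathbb R_-$. Put $\theta(s)=\sum_{k\in I_m}t_ks^k$, $\theta_j=\theta(s_j)$ and $\Theta=\operatorname{diag}(\theta_1,\theta_2,\theta_3)$. For $z\in\mathbb C_\pm$ let
$$
\Upsilon=\begin{pmatrix}\pm s_1&s_2&s_3\\ \pm1&1&1\\ \pm s_1^{-1}&s_2^{-1}&s_3^{-1}\end{pmatrix},\qquad
D=\operatorname{diag}\Big(z^{\alpha/3}(-z)^{\alpha/3}h,\ \frac{(-z)^{-\alpha/3}}{c_+},\ \frac{z^{-\alpha/3}}{c_-}\Big).
$$
The determinant of $\Upsilon$ is a nonzero constant. The entries $d_j$ of $D$ satisfy $d_{1,\pm}=Wd_{2,\mp}$ on $(R,\infty)$ and $d_{1,\pm}=Wd_{3,\mp}$ on $(-\infty,-R)$.

Let $S_\pm=\{|\arg(\pm z)|<\pi/4\}$, and continue $W$ analytically to $S_\pm\cap\{|z|>R\}$. With matrix units $E_{ij}$, define in $\mathbb C_\pm$
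$$
\mathcal L_0=I+1_{S_+}E_{32}+1_{S_-}E_{23},\qquad \mathcal L=\mathcal L_0\mp W^{-1}(1_{S_+}E_{12}+1_{S_-}E_{13}).
$$

Write $\mathcal C[g](z)=\frac1{2\pi i}\int\frac{g(x)dx}{x-z}$. A *$W$-row* on an open set is a triple $(F,u,v)$ with $u,v$ analytic, $F$ analytic off $\mathbb R$, and
$$
F_+-F_-=W(u+v).
$$
This means that $F-\mathcal C[W(u+v)1_J]$ is analytic across the interior of each compact interval $J$ in the set. We always write $Q=u+v$.

**RH problem 1.** Find a $3\times3$ matrix $\Psi$ such that:

1. The rows of $\Psi$ are $W$-rows on $\mathbb C$.
2. $\Psi\mathcal L=(I+O(z^{-1}))\Upsilon De^{\Theta}$ as $z\to\infty$.

**Theorem 2.** *For every admissible $W$ and every $t\in\mathcal T_m$, RH problem 1 has a unique solution, which is real analytic in $t$. Moreover,*
$$
K^{W,t}(x,x)=\rho[t](x)+O(|x|^{-1}),\qquad x\to\pm\infty.\tag{1.6}
$$

### 1.3 Specializations of the result

**Theorem 3.** *Fix an admissible $W$.*

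1. *For every $t\in\mathcal T_m$ there are data $\mathcal D_N$ with quartic $V_N$, converging to a cusp of order $m$, such that $t^{(N)}\to t$.*
2. *Different $t$ give different point processes. If $t_7\ne0$, the process is not invariant under any reflection of $\mathbb R$.*
3. *For $W=|x|^\alpha$, the kernels $K^{(\mathrm{Pe},\alpha)}(\cdot,\cdot\,;2\tau)$ and $K^{(\mathrm{multi},\alpha)}(\cdot,\cdot\,;\sigma,\tau)$ of [17] equal $K^{W,t}$ with, respectively,*
$$
\theta(s)=-\tfrac34s^4-\tau s^2,\qquad \theta(s)=\tfrac14s^8-\tfrac32\sigma s^4-\tau s^2 .
$$

So the limits in the critical window are exactly the kernels $K^{W,t}$ with $t\in\mathcal T_m$.

**Corollary 1.** *Let $W=|x|^\alpha$ with $\alpha>-1$, and let $\mathcal D$ have a cusp.*

1. *If $V_N$ is even and $n_+=n_-$, every limit in the critical window is a dilation of a Wang–Xu kernel.*
2. *If $V_N=V$, $a_N=a$ and $n_+=\beta N+O(1)$, the limit is a dilation of the Wang–Xu kernel with $\sigma=\tau=0$. No symmetry is needed.*
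3. *Quartic potentials have double scaling limits at a $5/3$ point which are not affine images of any Wang–Xu process. This holds in particular for $\alpha=0$.*

Three matters are not addressed. We do not prove that every cube-root zero of a limiting eigenvalue density comes from a cusp of (1.2). We do not treat unbounded $t^{(N)}$. We also leave aside the auxiliary Muttalib–Borodin kernels of [17].

### 1.4 Relation to other methods

We construct no global parametrix, and no local parametrix away from $0$. A compactness argument replaces them, which is why no regularity is needed. Its last step uses the product of three components, an idea taken from the vanishing lemma of [17]. Our own vanishing lemma counts zeros along a level curve of $|u/v|$. This curve takes the place of the imaginary axis in the Rouché argument of [17, Section 2].

Signed equilibrium measures were used for double scaling limits in [5]. The inner variation in Section 2 follows [8]. Lemma 2 is a discretization of a potential, in the tradition of [14]. See [13] for microscopic weights in orthogonal polynomial ensembles, and [12] for another way to match large parametrices. A result of [17] is used only to identify their kernels in Theorem 3(3).

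### 1.5 Organization of the paper

Section 2 proves Proposition 1. Section 3 recalls the RH problem for $K_N$, and Section 4 analyses it. Theorems 1, 2 and 3 are proved in Sections 5, 6 and 7.

Statements about the right half-plane have mirror images in the left one, with $u,v$ and the indices $2,3$ exchanged. We use these without comment. We also use the following fact.

> (★) If $g$ is analytic in a disc centred on $\mathbb R$ and $|g|\le|\operatorname{Im}z|^{-K}$ near its boundary, then $g$ is bounded on each smaller concentric disc. The bound depends only on $K$ and the radii.

To see this, multiply by $((z-x_1)(z-x_2))^K$, where $x_1,x_2$ are the real points of a concentric circle, and apply the maximum principle.

## 2 The signed equilibrium problem

We prove Proposition 1. Choose $\delta$ so that the potentials are analytic for $|z|\le2\delta$ and the equilibrium density of $\mathcal D$ is positive for $0<|x|\le2\delta$.

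**Existence.** Fix a large $L$. Minimize (1.2), with data $\mathcal D_N$, over pairs of real distributions in $H^{-1/2}(\mathbb R)$ which are supported in $\pm[0,2L]$, have the prescribed masses, and are nonnegative on $|x|>\delta$.

Subtract multiples of fixed smooth bumps in $\pm(0,\delta)$ to make the masses zero. The constraint set is then closed, convex and independent of $N$. The quadratic part of the energy is equivalent to the squared $H^{-1/2}$ norm, and the data enter only the linear part. Hence the minimizer is a projection onto a convex set, and is Lipschitz in the data.

By strict convexity, a pair satisfying (1.3) is the minimizer. This gives uniqueness. It also shows that for $\mathcal D$ itself the minimizer is the equilibrium pair.

From now on we drop the index $N$ from the data and the minimizer. Put
$$
\phi=2U^{\mu_+}+U^{\mu_-}+V-ax-\ell_+ .
$$
For a suitable $\ell_+$, first variations give $\phi=0$ on $(0,\delta)$, $\phi\ge0$ on $(\delta,2L)$, and $\phi\,d\mu_+=0$ on $(\delta,2L]$. The minimizers converge, and outside $[-\delta,\delta]$ they are positive. Hence $\phi(x)\ge V(x)-ax-C\log x$ for $x\ge L/2$ and large $N$, with $C$ independent of $L$. We may therefore choose $L$ so that
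$$
\phi(x)\ge x\quad(x\ge L/2),\qquad \operatorname{supp}\mu_+\subset[0,L/2].\tag{2.1}
$$

**The origin.** Let $G_\pm(z)=\int(z-s)^{-1}d\mu_\pm(s)$, and define
$$
\lambda_2'=a+G_+,\qquad\lambda_3'=-a+G_-,\qquad\lambda_1'=V'-\lambda_2'-\lambda_3' .
$$
By finiteness of the energy, these functions are bounded in $L^2_{\rm loc}$ for area measure. In particular, they are $O(|\operatorname{Im}z|^{-1})$ near compact subsets of $\mathbb R$.

Since $\phi=0$ on $(0,\delta)$, Schwarz reflection gives $\lambda'_{1,\pm}=\lambda'_{2,\mp}$ there. Likewise $\lambda'_{1,\pm}=\lambda'_{3,\mp}$ on $(-\delta,0)$. The three differentials $\lambda_j'dz$ therefore form one holomorphic differential in $0<|s|<\delta^{1/3}$, where $s=s_j(z)$. It is square integrable, so it extends to $s=0$. Integrating from $0$ gives
$$
\lambda_j(z)=\sum_{k\ge1}\tau_ks_j^k=\tfrac13V(z)+\sum_{3\nmid k}\tau_ks_j^k,\qquad|z|<\delta.\tag{2.2}
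$$
The $\tau_k$ are real, Lipschitz in the data, and satisfy $|\tau_k|\le C^k$. The Plemelj formula gives the density $\rho[\tau]$. For $\mathcal D$ itself, the cusp condition says that $\tau_k=0$ for $k<m$ with $3\nmid k$, and that $\tau_4<0$ if $m=4$, while $\tau_8>0$ if $m=8$.

**Away from the origin.** On $\mathbb R_+$ we have $(\lambda_1'-\lambda_2')_+=\phi'+2\pi i\rho$, where $d\mu_+=\rho\,dx$. We claim that for large $N$,
$$
q=(\lambda_1'-\lambda_2')^2\ \text{ is analytic near }(0,\infty)\text{ and converges there locally uniformly.}\tag{2.3}
$$
The flow of a real $\chi\in C_c^\infty(0,2L)$ with $\chi(\delta)=0$ preserves the constraints. Stationarity gives
$$
\iint\frac{\chi(x)-\chi(x')}{x-x'}\,d\mu_+(x)\,d\mu_+(x')=\int\chi\,(V'-a-G_-)\,d\mu_+ .
$$
By linearity we may take $\chi(x)=\chi_0(x)(x-\delta)/(z-x)$, where the cutoff $\chi_0$ equals $1$ near a given compact subinterval. This $\chi$ differs from $(z-\delta)/(z-x)$ by a function which is smooth in $x$ and analytic in $z$ near that subinterval. It follows that $(z-\delta)\big(G_+^2-(V'-a-G_-)G_+\big)$ is analytic there. Hence $(z-\delta)q$ is analytic near $(0,\infty)$, and it converges by (★).

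Suppose that $q$ has a pole at $\delta$. The limit of $q$ is negative at $\delta$, so by Hurwitz's theorem $q$ has exactly one zero $x_*$ nearby, which is real. In the upper half-plane near $\delta$,
$$
\lambda_1'-\lambda_2'=i\,k(z)\sqrt{(z-x_*)/(z-\delta)},
$$
with $k$ analytic and positive on $\mathbb R$. If $x_*<\delta$, then $\phi'\ne0$ on $(x_*,\delta)$. If $x_*>\delta$, then $\phi'<0$ on $(\delta,x_*)$. Both contradict the variational conditions, which proves (2.3).

Consequently $\mu_+$ has an integrable density, and (1.3) holds. On every compact $J\subset(0,\infty)$ we have, for large $N$,
$$
\rho=\tfrac1{2\pi}\sqrt{\max(-q,0)} .\tag{2.4}
$$
This completes the proof. ∎

## 3 Riemann–Hilbert problem

Put $w(x)=N^{-\kappa\alpha}W(N^\kappa x)$ and $w_{1,2}=we^{-N(V\mp ax)}$. Away from $0$ we have $w=c_\pm|x|^\alpha(1+o(1))$ uniformly.

**RH problem 2.** Find a $3\times3$ matrix $X$ such that:

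1. In each row $(X_1,X_2,X_3)$, the entries $X_2,X_3$ are polynomials and $X_1=\mathcal C[X_2w_1+X_3w_2]$.
2. $X=(I+O(z^{-1}))\operatorname{diag}(z^{-N},z^{n_+},z^{n_-})$ as $z\to\infty$ with $|\operatorname{Im}z|\ge1$.

This is the problem for multiple orthogonal polynomials of type I [16]. Each row solves a linear system with a real moment matrix, whose determinant is a nonzero multiple of $Z_N$. So $X$ exists, is unique, and has determinant $1$. Each row is a constant multiple of one with real polynomials.

We use two known identities, from [2] and [9] respectively:
$$
K_N(x,y)=\frac{(1,0,0)X(y)^{-1}X(x)\,(0,w_1(x),w_2(x))^T}{2\pi i(x-y)},\tag{3.1}
$$
$$
\mathbb E\,\frac{\det(y-M)}{\det(z-M)}=\big(X(y)^{-1}X(z)\big)_{11},\qquad z\notin\mathbb R.\tag{3.2}
$$
They are stated there for the type II matrix, which is $X^{-T}$ conjugated by $\operatorname{diag}(-1,1,1)$. We have transposed the kernel.

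## 4 Asymptotic analysis of $X$

We assume the hypotheses of Theorem 1, and take $N$ large. Fix a small $r>0$ and put $\mathsf y=\min(1,|\operatorname{Im}z|)$. All constants are independent of $N$.

### 4.1 $g$-functions

The functions in (2.2) are given globally by
$$
\lambda_2=az+\int\log(1-z/s)\,d\mu_+(s),\qquad\lambda_3=-az+\int\log(1-z/s)\,d\mu_-(s),
$$
and by $\lambda_1=V-\lambda_2-\lambda_3$ wherever $V$ is defined. On $\mathbb R_+$,
$$
\operatorname{Re}(\lambda_1-\lambda_2)=\phi\ge0,\qquad N\operatorname{Im}\lambda_{2,\pm}(x)=\mp\pi n(x),\qquad n(x):=N\mu_+([0,x]).
$$

**Lemma 1.** *For each $\epsilon>0$ there is $c>0$ such that, for $|z|\ge\epsilon$:*

1. *$\operatorname{Re}(\lambda_2-\lambda_3)\ge c|z|$ if $|\arg z\mp\pi/4|\le c$;*
2. *$\operatorname{Re}(\lambda_1-\lambda_2)\le-c|\operatorname{Im}z|$ if $z\in S_+$ and $|z|\le3r$.*

*Proof.* Consider first the limiting data. As $\tau_1=\tau_2=0$, we have $\lambda_2'(0)=\lambda_3'(0)$, which reads $\int s^{-1}d(\mu_+-\mu_-)=2a$. Therefore
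$$
\operatorname{Re}(\lambda_2-\lambda_3)=\int\ell(z/s)\,d(\mu_+-\mu_-)(s),\qquad\ell(\zeta)=\log|1-\zeta|+\operatorname{Re}\zeta .
$$
Now $\ell(0)=0$, and for $x>0$,
$$
\frac d{dx}\ell(\pm xe^{i\pi/4})=\pm\frac{x^2}{\sqrt2\,(1\mp\sqrt2x+x^2)} .
$$
So $\operatorname{Re}(\lambda_2-\lambda_3)>0$ on the whole of the rays $\arg z=\pm\pi/4$. Part 1 follows by convergence, together with the uniform estimate $\operatorname{Re}(\lambda_2-\lambda_3)=2a\operatorname{Re}z+O(\log|z|)$ at infinity.

For the limiting data, $\lambda_1-\lambda_2=i\sqrt3|\tau_m|z^{m/3}(1+O(z^{1/3}))$ in $\mathbb C_+$. For every $N$, this difference is imaginary on $(0,\delta)$ and continues analytically across that interval. Convergence of the functions and their derivatives gives part 2. ∎

Let $J=[r,4L]$. Let $Z$ consist of the endpoints of $J$ and the real parts of the zeros of $q$ in a small fixed neighbourhood of $J$. By (2.3), (2.4) and Hurwitz's theorem, $\#Z\le n_0$ for some constant $n_0$. On each component of $J\setminus Z$, either $\rho\equiv0$ (a *gap*), or
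$$
\rho>0,\qquad\phi=0,\qquad|\rho'/\rho|\le C/\operatorname{dist}(x,Z)\tag{4.1}
$$
(a *band*).

**Lemma 2.** *There is a function $g$, analytic off $J$, such that $ge^{N\lambda_2}$ is analytic across the interior of $J$, $|g_\pm|\le C$ on $J$, and $C^{-1}\mathsf y^{\,n_0+1}\le|g|\le C\mathsf y^{-1}$ on bounded sets.*

*Proof.* Let $\operatorname{saw}(p)=\lfloor p+\frac12\rfloor-p$, and put
$$
g(z)=\prod_{x_j\in Z}(z-x_j)\,\exp\int_J\frac{\operatorname{saw}(n(x'))}{z-x'}\,dx' .
$$
The bounds off the axis follow from $|\operatorname{saw}|\le\frac12$.

The function $N\lambda_2-\int_Jn(x')(z-x')^{-1}dx'$ has no jump in the interior of $J$. Also, $\lfloor n+\frac12\rfloor$ is a nondecreasing integer-valued step function on $J$. Hence $\exp\int_J\lfloor n+\frac12\rfloor(z-x')^{-1}dx'$ is rational, with no pole inside $J$. This proves the analyticity.

Let $x\in J$ and $d=\operatorname{dist}(x,Z)>0$. It suffices to show that
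$$
\mathrm{p.v.}\int_J\frac{\operatorname{saw}(n(x'))}{x-x'}\,dx'\le\log\frac Cd .
$$
The range $|x'-x|>d/2$ obeys such a bound. In a gap, the remaining range contributes $0$. In a band, (4.1) gives
$$
\frac1{x-x'}=\frac{n'(x')}{n(x)-n(x')}+O(1/d),
$$
and shows that the two numbers $|n(x\pm d/2)-n(x)|$ are comparable. With $P$ the smaller of them, the contribution is
$$
O(1)+\int_0^P\frac{\operatorname{saw}(n(x)-p)-\operatorname{saw}(n(x)+p)}{p}\,dp .
$$
The numerator is at most $2p$. It is also bounded by $1$, has period $1$, and has mean zero. So the integral is bounded above by an absolute constant. ∎

### 4.2 Transform $X\to T$

To a row of $X$ associate $u=X_2e^{Naz}$, $v=X_3e^{-Naz}$, and the vector $f$ with entries
$$
f_1=X_1e^{N(\lambda_2+\lambda_3)},\qquad f_2=(u+1_{S_+}v)e^{-N\lambda_2},\qquad f_3=(v+1_{S_-}u)e^{-N\lambda_3}.
$$
Near $\mathbb R$, the triple $(F,u,v)$ with $F=X_1e^{NV}$ is a $w$-row. There $f=(F,u,v)\mathcal L_0e^{-N\boldsymbol\lambda}$, where $\boldsymbol\lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$.

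For fixed $N$, the function $\mathsf yf$ is bounded on $|z|\ge r$, and $f$ has a limit $f(\infty)$ as $z\to i\infty$. Let $T$ have these three vectors as rows, scaled so that $T(\infty)=I$. Then $\det T=1$.

### 4.3 Local parametrix

Let $\Theta_N$ be defined like $\Theta$, but from the full series $\theta_N(s)=\sum_{3\nmid k}N^{1-k/m}\tau_ks^k$. By (2.2), $\Theta_N(N^\kappa z)=N(\boldsymbol\lambda-V/3)$. Let $\Psi$ solve RH problem 1 with $t=t^{(N)}$. The next lemma is proved in Section 6.3.

**Lemma 3.** *There is an invertible matrix $\Psi_N(\zeta)$ of $W$-rows on $|\zeta|<3rN^\kappa$ such that:*

1. *$\Psi_N\mathcal L=(I+O(\zeta^{-1}))\Upsilon De^{\Theta_N}$ outside a fixed disc, uniformly in $N$;*
2. *$\Psi_N\Psi^{-1}=I+O(N^{-1/m})$ on compact sets.*

With $\Lambda=\operatorname{diag}(1,0,-1)$, put
$$
P(z)=N^{-\Lambda/m}\Psi_N(N^\kappa z)\operatorname{diag}(N^{-2\alpha/m},N^{\alpha/m},N^{\alpha/m}),\qquad\hat P=e^{NV/3}P\mathcal L_0e^{-N\boldsymbol\lambda}.
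$$
The rows of $P$ are $w$-rows, so $f\hat P^{-1}$ is analytic in $|z|<3r$.

Let $D_0$ be $D$ with $h$ replaced by $1$. We have $\Upsilon(N^\kappa z)=N^{\Lambda/m}\Upsilon(z)$, and conjugation by $N^{\Lambda/m}$ turns $O(N^{-\kappa})$ into $O(N^{-1/m})$. Hence, for $\epsilon\le|z|<3r$,
$$
\hat P=(I+O(N^{-1/m}))\Upsilon D_0\Big(I\pm w^{-1}\big(1_{S_+}e^{N(\lambda_1-\lambda_2)}E_{12}+1_{S_-}e^{N(\lambda_1-\lambda_3)}E_{13}\big)\Big).
$$
By Lemma 1, $\hat P^{\pm1}$ are bounded there, and $\hat P\to\Upsilon D_0$ off the real axis.

### 4.4 A uniform bound

**Proposition 2.** *With $K=n_0+3$, we have $T=O(\mathsf y^{-K})$ on $|z|\ge r$.*

*Proof.* Suppose not. Then along a subsequence some row can be rescaled so that $u,v$ are real on $\mathbb R$ and
$$
\sup_{|z|\ge r}\mathsf y^K|f|=1,\qquad f(\infty)\to0.\tag{4.2}
$$
Steps 1–3 improve the exponent $K$. Step 4 extracts a nonzero limit, and Step 5 shows that no such limit exists.

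*Step 1: near the origin.* By (★), the analytic vector $b=f\hat P^{-1}$ is locally bounded in $|z|<3r$. So $f$ is bounded on $\epsilon\le|z|\le2r$, for each $\epsilon>0$.

*Step 2: near infinity.* The function $f_3$ is analytic across $(0,\infty)$. As $n_+$ is an integer, $f_2$ is analytic across $(L/2,\infty)$. By (★), they are bounded near $[2r,\infty)$ and $[L,\infty)$ respectively.

Up to mirror images, $f$ has two kinds of jump in $|z|>L$. The jump of $f_2$ on $\partial S_+$ is $\pm f_3e^{N(\lambda_3-\lambda_2)}$. The jump of $f_1$ on $\mathbb R_+$ has modulus $w|f_2|e^{-N\phi}$. By Lemma 1 and (2.1), both are $O(e^{-cN|z|})$, the first throughout a sector around each ray.

The Cauchy transform $\mathcal E$ of these jumps is therefore $o(1)\mathsf y^{-1}$ on $|z|\ge2L$. The difference $f-\mathcal E$ is analytic in $|z|>L$. By (★) it is uniformly bounded on $|z|\ge3L$, and its value at infinity is $f(\infty)$.

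*Step 3: near the support.* Consider a thin rectangle in $S_+$ which meets $\mathbb R$ in $[x_1,x_2]$. Let $H$ be analytic in it off $\mathbb R$, with jump $j$, and let $H=O(\mathsf y^{-2K})$ on its boundary. Cauchy's theorem and formula, applied to $((z-x_1)(x_2-z))^{2K}H$, give two facts:

- (a) If $j\ge0$, then $j$ is bounded in $L^1_{\rm loc}(x_1,x_2)$.
- (b) If $j$ is bounded in $L^1$, then $H=O(\mathsf y^{-1})$ on compact subsets of the open rectangle.

The product $f_1f_2=X_1Qe^{N\lambda_3}$ has on $\mathbb R_+$ the jump
$$
\nu=wQ^2e^{N(\lambda_3-V)}=w|f_2|^2e^{-N\phi}\ge0.\tag{4.3}
$$
By (a) on $[r/2,5L]$, we get $\int_J\nu\le C$.

In each gap, $f_{2,+}/f_{2,-}=e^{2\pi in(x)}$ is constant. Working from right to left, choose exponents $\gamma_j\in[0,1)$ so that $f_2\prod_{x_j\in Z}(z-x_j)^{\gamma_j}$ has no jump in any gap. On bands, its jump has modulus at most $C\sqrt\nu$, by (4.3). So (b) gives $f_2=O(\mathsf y^{-n_0-1})$ near $[2r,3L]$.

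With $g$ from Lemma 2, the jump of $f_1g$ has modulus $w|f_2||g|e^{-N\phi}\le C\sqrt\nu$. So (b) gives $f_1=O(\mathsf y^{-n_0-2})$ near $[2r,3L]$.

*Step 4: the limit.* We have shown that $f=O(\mathsf y^{1-K})$ on $|z|\ge r$. The supremum in (4.2) can thus be restricted to $\mathsf y\ge c$ for some $c>0$. By Montel's theorem and Steps 1–2, a subsequence converges uniformly on that set, and locally uniformly off $\mathbb R$. The jumps on the rays tend to zero by Lemma 1.

Denote the limit again by $f$. It is nonzero, analytic off a compact real interval, and vanishes at infinity. The entry $f_3$ is real analytic on $(0,\infty)$, and $f_2$ is real analytic on $(-\infty,0)$.

The polynomial bounds in $\mathsf y^{-1}$ imply that boundary values converge as distributions. By (4.3), the jump of $f_1f_2$ on $(0,\infty)$ is therefore a nonnegative measure. So is the jump of $f_1f_3$ on $(-\infty,0)$.

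Near $0$ we have $f=b\Upsilon D_0$ with $b$ analytic, that is,
$$
f=\big(\pm\varphi(s_1),\varphi(s_2),\varphi(s_3)\big)D_0,\qquad\varphi(s)=s\,b_1(s^3)+b_2(s^3)+s^{-1}b_3(s^3).
$$
Here $\varphi$ is real and not identically zero. Let $l\ge-1$ be its order at $0$.

*Step 5: the contradiction.* Near $0$ in $\mathbb C_\pm$ we have $f_1f_2f_3=\pm cz^l(1+O(z))$, with real $c\ne0$. The function $f_3$ has finitely many zeros on $(0,\infty)$, and $f_2$ has finitely many on $(-\infty,0)$. Let $\Pi$ be the monic polynomial with these zeros, counted with multiplicity, and put
$$
H=\frac{f_1f_2f_3}{z^l\,\Pi}.
$$
Then $H$ is bounded near $0$, and its jump has constant sign on each half-line. The jump tends to $2c/\Pi(0)$ from both sides of $0$. It is therefore a nonzero measure of one sign on all of $\mathbb R$. But $H=O(z^{-2})$ at infinity, so this measure has total mass zero. This is a contradiction. ∎

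## 5 Proof of Theorem 1

The matrices $B=T\hat P^{-1}$ and $B^{-1}$ are analytic in $|z|<3r$. By Proposition 2, $\det T=1$ and (★), both are bounded on $|z|\le2r$. Hence $B(y)^{-1}B(x)=I+O(N^{-\kappa}|\xi-\eta|)$, and
$$
\Xi:=N^{\Lambda/m}B(y)^{-1}B(x)N^{-\Lambda/m}=I+O(N^{-1/m}|\xi-\eta|).
$$
Up to a constant left factor, $X\operatorname{diag}(e^{NV},e^{Naz},e^{-Naz})$ equals $e^{NV/3}BP$. Substituting into (3.1) gives the exact formula
$$
N^{-\kappa}e^{\frac23N(V(x)-V(y))}K_N(x,y)=\frac{W(\xi)}{2\pi i(\xi-\eta)}(1,0,0)\Psi_N(\eta)^{-1}\,\Xi\,\Psi_N(\xi)(0,1,1)^T .
$$
The matrix $\Psi_N\Psi^{-1}$ is analytic. By Lemma 3(2) and Cauchy's estimate, replacing $\Psi_N$ by $\Psi$ amounts to changing $\Xi$ by $O(N^{-1/m}|\xi-\eta|)$.

The vectors $(1,0,0)\Psi^{-1}$ and $\Psi(0,1,1)^T$ are entire. They are locally bounded uniformly in $N$, since $t^{(N)}$ stays in a compact subset of $\mathcal T_m$. This proves the kernel estimate.

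Finally, differentiate (3.2) in $y$ at $y=z$. For $z$ near a fixed point of the positive imaginary axis with $|z|>r$,
$$
\mathbb E\operatorname{Tr}(z-M)^{-1}=-(X^{-1}X')_{11}=N(G_++G_-)-(T^{-1}T')_{11}.
$$
The last term is bounded by Proposition 2. Thus the mean eigenvalue distribution converges as claimed. ∎

## 6 Proof of Theorem 2

### 6.1 Solutions near zero and infinity

For $|z|>R$ let $\Phi=\Upsilon De^\Theta\mathcal L^{-1}$. A row $\psi$ of $\Upsilon De^\Theta$ satisfies $\psi_{1,\pm}=\pm W\psi_{2,\mp}$ on $(R,\infty)$, and $\psi_3$ has no jump there. For the corresponding row of $\Phi$, this gives $Q_+=Q_-=\psi_{2,+}+\psi_{2,-}$ and $F_+-F_-=WQ$. So $\Phi$ has the correct jump on the real axis.

On the rays $\arg z=\pm\pi/4$ we have $\operatorname{Re}(\theta_2-\theta_j)\sim\frac32|t_m||z|^{m/3}$ for $j=1,3$. Hence
$$
\Phi_-\Phi_+^{-1}=I+O(e^{-c|z|^{m/3}})
$$
on the four rays $\partial S_\pm$, and in small sectors around them.

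Take $R_1$ large. The small-norm theorem [7] gives a matrix $E$ with $E_+=E_-\Phi_-\Phi_+^{-1}$ on the parts $|z|>R_1$ of the rays. For $|z|\ge2R_1$ it is close to $I$, and $E=I+O(z^{-1})$. Then $\Psi_\infty=E\Phi$ is an invertible matrix of $W$-rows on $|z|>2R_1$. On $|z|<5R_1$, another such matrix is
$$
\Psi_0=I+\mathcal C[W1_{[-5R_1,5R_1]}](E_{21}+E_{31}).
$$
In either region, every $W$-row is an analytic row vector times the corresponding matrix.

### 6.2 Vanishing lemma

**Lemma 4.** *If $(F,u,v)$ is a $W$-row on $\mathbb C$ and $\psi:=(F,u,v)\mathcal L=O(z^{-1})\Upsilon De^\Theta$ at infinity, then $(F,u,v)=0$.*

*Proof.* Suppose the row is nonzero. With $F^*(z)=\overline{F(\bar z)}$, the row $(-F^*,u^*,v^*)$ satisfies the same hypotheses. We may therefore assume that $u,v$ are real on $\mathbb R$ and that $F^*=-F$.

The row equals $b\Psi_\infty$, where $b\not\equiv0$ is analytic at infinity and vanishes there. The leading term of $b$ yields $c\ne0$ and an integer $k\ge2$ such that
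$$
\psi_j=c\,s_j^{-k}d_je^{\theta_j}(1+o(1))\tag{6.1}
$$
in the closed upper half-plane. In each sector this persists under analytic continuation to a slightly larger sector, so it may be differentiated. In particular, $\psi_1\psi_2\psi_3\sim\mathrm{const}\cdot z^{-k}$. We will show that $k\le1$. Put $\varrho=u/v$.

*Step 1: a large contour.* For large $z$ with $0\le\arg z\le\pi/4$, let $\mathsf A=\psi_1/(W\psi_2)$ and $\mathsf B=\psi_2/\psi_3$. Then
$$
Q=\psi_2(1+\mathsf A),\qquad\varrho=\mathsf B(1+\mathsf A)-1,
$$
and by (6.1),
$$
\log\mathsf A\sim i\sqrt3|t_m|z^{m/3},\qquad\log\mathsf B\sim\sqrt3|t_m|z^{m/3}\times\begin{cases}e^{-\pi i/6},&m=4,\\ e^{-5\pi i/6},&m=8.\end{cases}
$$
On the axis, $\psi_2=\overline{F_+}/W$, so $\mathsf A=F_+/\overline{F_+}$ has modulus $1$. The formula for $\log\mathsf A$ and its derivative give $|\mathsf A|<1$ in the rest of the sector.

We now choose a curve from a large point $x_+>0$ to the ray $\arg z=\pi/4$.

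- If $m=4$, start where $\mathsf A=1$ and follow the curve $\mathsf A>0$. After rescaling by $x_+$ it is close to $\operatorname{Re}z^{4/3}=1$, so it reaches the ray. Along it, $|\varrho|\ge|\mathsf B|-1>1$.
- If $m=8$, start where $\mathsf B<0$ and follow the curve $\mathsf B<0$. After rescaling it is close to a level curve of $\operatorname{Re}(e^{-\pi i/3}z^{8/3})$, so it reaches the ray. At the starting point $\psi_2$ is real, so $\mathsf A=1$. Along the curve, $\operatorname{Re}\varrho<-1$.

In both cases $F_+Q>0$ at $x_+$. Make the mirror construction from a point $x_-<0$.

For $\pi/4\le\arg z\le3\pi/4$, the function $\log\varrho$ has the same asymptotic form as $\log\mathsf B$. Far out in this sector, the set $|\varrho|=1$ is therefore a single smooth curve. Its direction tends to $\pi/2$, and $\arg\varrho\to\infty$ along it. Choose a very distant point $z_0$ on it with $\varrho(z_0)=1$.

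Extend the two curves along the rays, and then along the circle $|z|=|z_0|$, until they reach $z_0$. We obtain an arc $C=C_+\cup C_-$ running from $x_+$ through $z_0$ to $x_-$. Except at $z_0$, we have $|\varrho|>1$ on $C_+$ and $|\varrho|<1$ on $C_-$.

Write $\Delta_\gamma$ for the increment of the argument along a path $\gamma$. On $C_+$ we have $v=\psi_3$, while $Q/\psi_2$ equals $1+\mathsf A$ in the first sector and $1+1/\varrho$ in the second. This ratio has positive real part, is close to $1$ where the sectors meet, and equals $2$ at both ends. The same holds on $C_-$, with $u=\psi_2$ and the ratio $Q/\psi_3$. As $|x_\pm|\to\infty$, it follows that
$$
\Delta_C(FQ)+\Delta_{C_+}v+\Delta_{C_-}u=-k\pi+o(1).\tag{6.2}
$$

*Step 2: a level curve.* Let $\Omega$ be the domain between $C$ and $[x_-,x_+]$. In $\overline\Omega$, the set $|\varrho|=1$ is a finite graph whose interior vertices have even degree. It meets $C$ only at $z_0$, where it has degree one. So it contains a simple path $\Gamma$ from a real point $x_0$ to $z_0$, with interior in $\Omega$.

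Apply the argument principle to $v$ on the part of $\Omega$ to the right of $\Gamma$, joined with its reflection in $\mathbb R$. Do the same for $u$ on the left. We get
$$
\Delta_{C_+}v-\Delta_\Gamma v\ge0,\qquad\Delta_\Gamma u+\Delta_{C_-}u\ge0 .
$$
If $u$ and $v$ have common zeros on $\Gamma$, we omit the jumps of their arguments there. Such zeros only strengthen these inequalities. Adding them gives
$$
\Delta_\Gamma\varrho+\Delta_{C_+}v+\Delta_{C_-}u\ge0.\tag{6.3}
$$
Since $\varrho(x_0)=\pm1$ and $\varrho(z_0)=1$, the equation $\varrho=-1$ holds at no fewer than $(\Delta_\Gamma\varrho-\pi)/2\pi$ interior points of $\Gamma$. These points are zeros of $Q$ in $\Omega$.

*Step 3: positivity.* Let $J'$ be a bounded interval containing $[x_-,x_+]$ in its interior. Near $[x_-,x_+]$, the function $FQ$ is $\mathcal C[WQ^21_{J'}]$ plus $i$ times a real analytic function. The first term has nonnegative real part in $\mathbb C_+$. So, for $\epsilon>0$, the function $FQ+\epsilon$ has positive real part in a thin strip above $[x_-,x_+]$, and it is positive at both ends.

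The lower side of $\Omega$ thus contributes nothing to the argument principle for $FQ+\epsilon$. Letting $\epsilon\to0$ and using Hurwitz's theorem, we obtain
$$
\Delta_C(FQ)\ge2\pi\,\#\{\text{zeros of }Q\text{ in }\Omega\}\ge\Delta_\Gamma\varrho-\pi .
$$
Together with (6.2) and (6.3), this gives $k\le1$, a contradiction. ∎

### 6.3 Proof of Theorem 2 and Lemma 3

The matrix $G=\Psi_0\Psi_\infty^{-1}$ is analytic and invertible near $|z|=3R_1$, and $\det G$ has winding number zero. By Birkhoff's theorem [6],
$$
G=B_{\rm in}^{-1}\operatorname{diag}(z^{k_1},z^{k_2},z^{k_3})B_{\rm out},\qquad k_1+k_2+k_3=0 .
$$
Here $B_{\rm in}$ is analytic and invertible inside the circle, and $B_{\rm out}$ is so outside, including at infinity.

If some $k_j<0$, the $j$th row of $B_{\rm in}\Psi_0$ extends to a nonzero $W$-row that contradicts Lemma 4. Hence all $k_j$ vanish. With the normalization $B_{\rm out}(\infty)=I$, the matrix
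$$
\Psi=B_{\rm in}\Psi_0=B_{\rm out}\Psi_\infty
$$
solves RH problem 1. Uniqueness follows from Liouville's theorem.

By the Neumann series, $E$ depends analytically on its jump. For the same reason, a factorization with zero indices persists under small changes of $G$, and its factors depend analytically on $G$. This gives analyticity in $t$.

For large $x>0$ we have $(1,0,0)\mathcal L_+=(1,-W^{-1},0)$ and $\mathcal L_+^{-1}(0,1,1)^T=(W^{-1},1,0)^T$. We also have $|d_1e^{\theta_1}|=|Wd_2e^{\theta_2}|$. The matrix $\tilde\Upsilon=B_{\rm out}E\Upsilon$ satisfies $\tilde\Upsilon^{-1}\tilde\Upsilon'=O(x^{-1})$. Substituting into (1.5) gives
$$
K^{W,t}(x,x)=\frac{\theta'_{1,+}-\theta'_{2,+}}{2\pi i}+O(x^{-1})=\rho[t](x)+O(x^{-1}).
$$
With its mirror image, this proves (1.6) and Theorem 2.

For Lemma 3, repeat the construction with $\Theta_N$ in place of $\Theta$, cutting off the rays at $|\zeta|=4rN^\kappa$. In this range,
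$$
|\theta_N(s)-\theta(s)|\le CN^{-1/m}|s|^{m+1}\le C(4r)^{1/3}|s|^m .
$$
For small $r$, the jump of $E$ therefore changes by $O(N^{-1/m}e^{-c|\zeta|})$. So $E$ changes by $O(N^{-1/m}\zeta^{-1})$ on $2R_1\le|\zeta|\le3rN^\kappa$. It follows that $G$, $B_{\rm in}$ and $B_{\rm out}$ change by $O(N^{-1/m})$. These estimates are uniform for $t$ in compact subsets of $\mathcal T_m$, and they give both parts of the lemma. ∎

## 7 Proof of Theorem 3 and Corollary 1

**A family of quartic models.** For small real $b$ and real $e_j$, consider
$$
z=\frac{p^3}{1-bp-p^2},\qquad Y(p)=\sum_{j=-2}^3e_jp^j .
$$
Let $p_j(z)$ be the inverse branches, with $p_j\sim s_j$ at $0$. The only branch points besides $0$ are two simple real ones, $z_\pm$, close to $\pm3\sqrt3/2$. The branches $p_2$ and $p_3$ are bounded and analytic off $[0,z_+]$ and $[z_-,0]$ respectively, and $p_1\sim-z$ at infinity.

Put $\lambda_j'=Y(p_j)$ and $V'=\sum_j\lambda_j'$. Since the $p_j$ are the roots of $p^3+zp^2+bzp-z$, the function $V'$ is a cubic polynomial with leading coefficient $-e_3$.

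Two linear conditions determine $e_0$ and $e_3$ from the other parameters, so that at infinity
$$
\lambda_2'=a+\frac\beta z+\cdots,\qquad\lambda_3'=-a+\frac{1-\beta}z+\cdots
$$
for some $a$ and $\beta$. Then $\lambda_2'-a$ and $\lambda_3'+a$ are the transforms $G_\pm$ of signed measures of masses $\beta$ and $1-\beta$.

As base point take $b=0$ and $Y=-(1-3c^4)p-c^4p^3$, with $0<c\le3^{-1/4}$. Then $a=1-2c^4$ and $\beta=\frac12$. For $z>0$,
$$
\frac{\lambda_1'-\lambda_2'}{p_2-p_1}=1-3c^4+c^4z(z+p_3)>0 .
$$
The boundary value of $p_2-p_1$ from above lies in $i\mathbb R_+$ on $(0,z_+)$, and is positive on $(z_+,\infty)$. Since $(\lambda_1'-\lambda_2')_+=\phi'+2\pi i\rho$, these measures form the equilibrium pair. For nearby parameters the quotient stays positive on $[\delta,\infty)$, so the measures are those of Proposition 1.

The coefficients $\tau_k$ are read from
$$
\sum_k\tau_ks^k=\int_0Y(p)\,d(s^3),\qquad p^3=s^3(1-bp-p^2).\tag{7.1}
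$$
If $c<3^{-1/4}$, the base point is a cusp of order $4$, with $\tau_4=-\frac34(1-3c^4)$. If $c=3^{-1/4}$, it is a cusp of order $8$, with $\tau_8=\frac18$.

**Proof of Theorem 3(1).** At $c=3^{-1/4}$, formula (7.1) shows that the map
$$
(e_{-2},e_{-1},e_1,e_2,b)\mapsto(\tau_1,\tau_2,\tau_4,\tau_5,\tau_7)
$$
has a triangular Jacobian with diagonal $3,\frac32,\frac34,\frac35,\frac17$. For $c<3^{-1/4}$, use instead the map $(e_{-2},e_{-1})\mapsto(\tau_1,\tau_2)$, whose Jacobian is triangular with diagonal $3,\frac32$.

By the inverse function theorem, we can arrange $\tau_k=N^{k/m-1}t_k$ for all $k\in I_m$ with $k<m$. Now round $N\beta$ to an integer. By Proposition 1, this changes each $\tau_k$ by $O(N^{-1})$, which does not affect the limit of $t^{(N)}$. A dilation of the variable gives any prescribed $t_m$ of the correct sign.

**Proof of Theorem 3(2).** Every term of $\rho[t]$ dominates the error in (1.6), so the one-point function determines $t$. For $m=8$ and any fixed $x_*$, its values at $x_*+x$ and $x_*-x$ differ by
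$$
-\frac{7}{\sqrt3\,\pi}\,t_7\,x^{4/3}+O(x^{2/3}),\qquad x\to+\infty .
$$
A reflection symmetry therefore forces $t_7=0$.

**Proof of Theorem 3(3).** Take $b=0$ and
$$
Y=\varepsilon p^{-1}+(3c^4-1+\varepsilon)p-c^4p^3 .
$$
In the variable $x=cz$, the potential is $\frac14x^4-\frac12\big(6c^2-c^{-2}+\varepsilon c^{-2}\big)x^2$, and the source is $c^{-1}-2c^3-2\varepsilon/c$. With $N=2n$, the two regimes of [17, Theorem 1] are
$$
\varepsilon=-\tfrac23\tau\sqrt{\frac{1-3c^4}{2n}},\qquad\text{and}\qquad\varepsilon=-\tfrac13\tau n^{-3/4}\ \text{ with }\ 1-3c^4=\sigma n^{-1/2}.
$$
From (7.1),
$$
\tau_2=\tfrac32\varepsilon,\qquad\tau_4=-\tfrac34(1-3c^4)+O(\varepsilon),\qquad\tau_8=\tfrac38c^4+O(|\varepsilon|+|1-3c^4|).
$$
The local variables of [17] are $\xi=(2n(1-3c^4))^{3/4}z$ and $\xi\sim n^{3/8}z$ respectively. In these variables, $N\sum_{k\in I_m}\tau_kz^{k/3}$ tends to the two stated polynomials.

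By uniqueness in Theorem 2, dilating the variable in $K^{W,t}$ amounts to dilating it in $W$ and $\theta$. Constant factors in $W$ have no effect. So Theorem 1 and [17, Theorem 1] compute the same limit, and the kernels coincide. ∎

**Proof of Corollary 1.** In case 1, uniqueness in Proposition 1 makes the signed density even. Hence $t_k^{(N)}=0$ for odd $k$. In case 2, the Lipschitz estimate gives $t_k^{(N)}=O(N^{-k/m})$ for $k<m$. Both claims then follow from Theorems 1 and 3(3).

The Wang–Xu processes are limits of symmetric ensembles, so each of their affine images has a reflection symmetry. Claim 3 follows from Theorem 3(1) and 3(2), on taking $t_7\ne0$. ∎

## References

1. P. Bleher, S. Delvaux, A. Kuijlaars, *Random matrix model with external source and a constrained vector equilibrium problem*, Comm. Pure Appl. Math. 64 (2011).
2. P. Bleher, A. Kuijlaars, *Random matrices with external source and multiple orthogonal polynomials*, Int. Math. Res. Not. (2004).
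3. P. Bleher, A. Kuijlaars, *Large $n$ limit of Gaussian random matrices with external source, Part III: double scaling limit*, Comm. Math. Phys. 270 (2007).
4. E. Brézin, S. Hikami, *Universal singularity at the closure of a gap in a random matrix theory*, Phys. Rev. E 57 (1998).
5. T. Claeys, A. Kuijlaars, *Universality of the double scaling limit in random matrix models*, Comm. Pure Appl. Math. 59 (2006).
6. K. Clancey, I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981.
7. P. Deift, *Orthogonal Polynomials and Random Matrices: A Riemann–Hilbert Approach*, Courant Lecture Notes 3, 1999.
8. P. Deift, T. Kriecherbauer, K. McLaughlin, *New results on the equilibrium measure for logarithmic potentials in the presence of an external field*, J. Approx. Theory 95 (1998).
9. S. Delvaux, *Average characteristic polynomials for multiple orthogonal polynomial ensembles*, arXiv:0907.0156.
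10. L. Erdős, T. Krüger, D. Schröder, *Cusp universality for random matrices I*, Comm. Math. Phys. 378 (2020).
11. A. Martínez-Finkelshtein, G. Silva, *Spectral curves, variational problems and the Hermitian matrix model with external source*, arXiv:1907.08108.
12. L. Molag, *The matching condition for larger size Riemann–Hilbert problems*, arXiv:1911.01322.
13. L. Molag, G. Silva, L. Zhang, *Conditional thinning and multiplicative statistics of Laguerre-type orthogonal polynomial ensembles*, arXiv:2602.18113.
14. V. Totik, *Weighted Approximation with Varying Weight*, Lecture Notes in Math. 1569, Springer, 1994.
15. C. Tracy, H. Widom, *The Pearcey process*, Comm. Math. Phys. 263 (2006).
16. W. Van Assche, J. Geronimo, A. Kuijlaars, *Riemann–Hilbert problems for multiple orthogonal polynomials*, in Special Functions 2000, Kluwer, 2001.
17. D. Wang, S.-X. Xu, *Critical Hermitian matrix model with external source and Boussinesq hierarchy*, arXiv:2512.20343.
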